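\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\CMZV}{\mathsf{CMZV}}\newcommand{\BS}{\mathsf{BS}}\newcommand{\IS}{\mathsf{IS}}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\fA}{\mathfrak A}
\newcommand{\ta}{\mathtt a}\newcommand{\tx}{\mathtt x}\newcommand{\te}{\mathtt e}
\newcommand{\tA}{\mathtt A}\newcommand{\tB}{\mathtt B}\newcommand{\tS}{\mathtt S}
\newcommand{\bfk}{{\boldsymbol k}}\newcommand{\bfl}{{\boldsymbol l}}
\newcommand{\eps}{\varepsilon}\newcommand{\bfeps}{{\boldsymbol\varepsilon}}
\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}\newcommand{\hs}{\hat\sigma}
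\DeclareMathOperator{\Li}{Li}\DeclareMathOperator{\per}{per}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\begin{document}
\title{\bf Ap\'ery-Type Series Span the Colored Multiple Zeta Values of Level Four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} Xu and Zhao expressed the binomial and inverse binomial Ap\'ery-type series with indices of prescribed parities by colored multiple zeta values of level 4. We determine the $\Q$-spans of these series in every weight. The binomial series span the real and imaginary parts of all colored multiple zeta values of level 4, and we exhibit a spanning set that is a basis at the motivic level. The inverse binomial series give the periods of an explicit subspace of half the dimension. For the binomial series with multiple $t$-harmonic sums and odd denominators the level drops: their span is exactly $\pi$ times the space of alternating multiple zeta values.

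\section{Introduction}
Series with central binomial coefficients have been a rich source of formulas for zeta values since Ap\'ery's work on $\zeta(3)$. Most general theorems about them place a family of series inside a known space of periods. In this paper we ask how much of that space the family fills.

We first fix the notation. For a composition $\bfk=(k_1,\dots,k_r)\in\N^r$, of weight $|\bfk|=k_1+\dots+k_r$, put
\[
\zeta_n(\bfk)=\sum_{n\ge n_1>\dots>n_r>0}\ \prod_{j=1}^r\frac1{n_j^{k_j}},\qquad
t_n(\bfk)=\sum_{n\ge n_1>\dots>n_r>0}\ \prod_{j=1}^r\frac1{(2n_j-1)^{k_j}},
\]
both being $1$ for $\bfk=\emptyset$. Let $\Gamma_N$ be the group of $N$th roots of unity. The \emph{colored multiple zeta values} (CMZVs) of level $N$ are the numbers
\[
\Li_\bfk(z_1,\dots,z_r)=\sum_{n_1>\dots>n_r>0}\frac{z_1^{n_1}\cdots z_r^{n_r}}{n_1^{k_1}\cdots n_r^{k_r}},\qquad z_j\in\Gamma_N,\quad (k_1,z_1)\ne(1,1).
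\]
We write $\CMZV^N_w$ for the $\Q$-span of those of weight $w$, with $\CMZV^N_0=\Q$. Throughout, $a_n=4^{-n}\binom{2n}{n}$, and $F_n$ is the Fibonacci sequence with $F_1=F_2=1$.

Xu and Zhao \cite[Thm.~9.6 and Cor.~9.8]{XZ} proved that for $m\in\N$
\begin{equation}\label{eq:XZ}
\sum_{n\ge0}a_n\frac{t_n(\bfk)}{(2n+1)^m}\in i\,\CMZV^4_{|\bfk|+m},\qquad
\sum_{n\ge1}a_n^{-1}\frac{t_n(\bfk)}{n^{m+1}}\in\CMZV^4_{|\bfk|+m+1}.
\end{equation}
Series with $\zeta_n(\bfk)$ had been treated earlier by Au \cite{Au}. In two sequels, Xu and Zhao allowed the indices to have arbitrary parities. For $e=\pm1$ and $\bfeps\in\{0,1\}^r$ set
\begin{equation}\label{eq:Sigma}
\Sigma_e(\bfk;\bfeps)=\sum_{\substack{m_1>\dots>m_r>0\\ m_j\equiv\eps_j\ (\mathrm{mod}\ 2)}}\frac{a_{\lfloor m_1/2\rfloor}^{\,e}}{m_1^{k_1}\cdots m_r^{k_r}},
\end{equation}
where $k_1\ge2$ if $e=-1$. Let $\BS^\eps_w$ (resp.\ $\IS^\eps_w$) be the $\Q$-span of the \emph{binomial series} $\Sigma_1$ (resp.\ the \emph{inverse binomial series} $\Sigma_{-1}$) with $|\bfk|=w$ and $\eps_1=\eps$. By the stuffle product, these spaces contain the convergent series with terms $a_n^{\pm1}\zeta_n(\bfk)t_n(\bfl)/(2n+\eps)^m$. The theorems of \cite[\S4]{XZ1} and \cite[\S5]{XZ2} give
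\begin{equation}\label{eq:known}
\BS^0_w+i\,\BS^1_w\subset\CMZV^4_w,\qquad \IS^0_w+i\,\IS^1_w\subset\CMZV^4_w .
\end{equation}

Our aim is to replace these inclusions by equalities. In Thm.~\ref{thm:B} we show that for every $w\ge1$
\[
\BS^0_w=\operatorname{Re}\CMZV^4_w,\qquad \BS^1_w=\operatorname{Im}\CMZV^4_w,
\]
and Cor.~\ref{cor:basis} lists $2^w$ series which suffice. For the inverse binomial series the answer is different. Let $\cK_w$ be the space of motivic CMZVs of level 4 and weight $w$ whose coaction has no component of bidegree $(w-1,1)$. It has dimension $2^{w-1}$ inside a space of dimension $2^w$, and Thm.~\ref{thm:I} says that
\[
\IS^0_w+i\,\IS^1_w=\per(\cK_w).
\]
We also sharpen both parts of \eqref{eq:XZ}. By Thm.~\ref{thm:t}, the first family in weight $w+1$ spans exactly $\pi\,\CMZV^2_w$. By Thm.~\ref{thm:changes}, the second family spans a space of dimension $O(w^2\varphi^w)$, where $\varphi=(1+\sqrt5)/2$. None of these statements depends on a transcendence conjecture.

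The proofs rest on Deligne's theorem on motivic CMZVs \cite{De}. We follow the method of Deligne, Brown \cite{Br} and Glanois \cite{Gl}, in which a graded piece of the coaction is reduced modulo a prime. Murakami \cite{Mu} and Charlton \cite{Ch} applied this method to multiple $t$-values (MtVs), and we use one of Charlton's theorems. At level 1, a converse in the spirit of Thm.~\ref{thm:B} is due to Akhilesh \cite{Ak}, who wrote all multiple zeta values in terms of sums involving $\binom{2n}n^{-1}$.

Section \ref{sec:pre} collects the motivic facts we need. In section \ref{sec:inv} we show that the two kinds of series in \eqref{eq:Sigma} come from the two eigenspaces of an involution that commutes with the coaction. Section \ref{sec:two} computes leading terms modulo 2. The theorems are proved in sections \ref{sec:B}--\ref{sec:t}, and the last section states what remains open.

\section{Some preliminary lemmas}\label{sec:pre}
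As in \cite{XZ}, the first 1-form of an iterated integral is the one next to the initial point. Let $\fA$ be the $\Q$-span of the words in $\ta=dt/t$ and $\tx_\xi=dt/(\xi-t)$, $\xi\in\Gamma_4$. The \emph{weight} of a word is its length, and its \emph{depth} is the number of letters other than $\ta$.

For $u\in\fA$ let $I(u)$ be the motivic iterated integral from $0$ to $1$ (see \cite{Gl}). These integrals form a graded algebra $\cH$, and the period map sends $\cH_w$ onto $\CMZV^4_w$. The words in $\ta,\tx_{\pm1}$ give a subalgebra $\cE$ with $\per(\cE_w)=\CMZV^2_w$. Let $\tau\in\cH_1$ be the motivic version of $2\pi i$. The Hopf algebra $\cA=\cH/\tau\cH$ coacts by $\Delta:\cH\to\cA\otimes\cH$. Exchanging $\tx_i$ and $\tx_{-i}$ defines a conjugation $h\mapsto\bar h$ which respects $\Delta$ and lifts complex conjugation.

Let $L_k(\xi)\in\cA_k$ be the class of $I(\tx_\xi\ta^{k-1})$. Then $L_1(1)=0$, and
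\begin{equation}\label{eq:dist}
L_k(\xi^{-1})=(-1)^{k-1}L_k(\xi),\qquad L_k(\xi^2)=2^{k-1}\big(L_k(\xi)+L_k(-\xi)\big),
\end{equation}
the latter for $(k,\xi^2)\ne(1,1)$ (see \cite{DG,Gl}). We use Deligne's theorem \cite{De} in the following form (see also \cite{Gl}). The graded dual of $\cA$ is a free associative algebra with one generator in each degree $k\ge1$. The primitive elements of $\cA_k$ form the line spanned by $L_k(i)$, and $\cH\cong\cA\otimes\Q[\tau]$ as a graded comodule. The same holds for $\cE$ with $\tau^2$ in place of $\tau$, with odd $k$ only, and with $L_k(-1)$ in place of $L_k(i)$.

Choose linear forms $\phi_k$ on $\cA_k$ that vanish on products and satisfy
\[
\phi_k(L_k(i))=\tfrac12,\qquad \phi_k(\bar h)=(-1)^{k-1}\phi_k(h).
\]
The second condition is achieved by averaging. Put $\partial_k=(\phi_k\otimes\mathrm{id})\Delta:\cH_w\to\cH_{w-k}$ and $\partial_\bfk=\partial_{k_r}\cdots\partial_{k_1}$. The $\phi_k$ are free generators of the dual of $\cA$. Those with odd $k$ restrict to free generators at level 2, and those with even $k$ restrict to zero. Deligne's theorem therefore gives the next lemma.

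\begin{lem}\label{lem:De} Let $w\ge1$.
\begin{enumerate}
\item[\rm(a)] The map $(\partial_k):\cH_w\to\bigoplus_{k=1}^w\cH_{w-k}$ is onto with kernel $\Q\tau^w$, and $\dim\cH_w=2^w$.
\item[\rm(b)] The $\partial_k$ with even $k$ vanish on $\cE$. The map $(\partial_k):\cE_w\to\bigoplus_{k\ \mathrm{odd}}\cE_{w-k}$ is onto, and $\dim\cE_w=F_{w+1}$.
\item[\rm(c)] Inside $\cH_w$ we have $\tau\cH_{w-1}=\bigcap_{|\bfk|=w}\ker\partial_\bfk$ and
\[
\cK_w:=\ker\big(\cH_w\to\cA_{w-1}\otimes\cH_1\big)=\bigcap_{|\bfk|=w-1}\ker\partial_\bfk .
\]
\end{enumerate}
\end{lem}

It is convenient to write Goncharov's formula for the coaction in transposed form. Let $\fA^*$ be the free associative algebra on letters $Y_0,Y_\xi$ dual to $\ta,\tx_\xi$, paired with $\fA$ in the obvious way. For $b\in\{0,\infty\}\cup\Gamma_4$, taking the residue at $b$ is an element $R_b\in\fA^*$. Thus $R_0=Y_0$, $R_\xi=-Y_\xi$ and $\sum_bR_b=0$. The dihedral group generated by $t\mapsto it$ and $t\mapsto1/t$ acts on $\fA^*$ by $gR_b=R_{g(b)}$. This is the transpose of the pull-back of forms.

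\begin{lem}[{\cite{Go}, \cite[\S5]{DG}; see also \cite{Br,Gl}}]\label{lem:Go}
Fix $k\ge1$. There are Lie polynomials $\gamma_b\in\fA^*$ of degree $k$, with $\gamma_0=0$ and $\langle\gamma_1,u\rangle=\phi_kI(u)$, and a derivation $\delta$ of $\fA^*$, such that
\[
\delta R_b=[\gamma_b,R_b],\qquad g(\gamma_c-\gamma_b)=\gamma_{g(c)}-\gamma_{g(b)},\qquad \overline{\gamma_b}=(-1)^{k-1}\gamma_{\bar b}
\]
for all $b,c\in\{0,\infty\}\cup\Gamma_4$ and all $g$ in the dihedral group. If $J$ is the motivic iterated integral along a path from $b$ to $c$, then $\partial_kJ(u)=J(u')$, where $u\mapsto u'$ is the transpose of $M\mapsto\delta M-\gamma_bM+M\gamma_c$.
\end{lem}

For the path from $0$ to $1$ we put $\sigma_kM=\delta M+M\gamma_1$ and call its transpose $d_k$. Thus $\partial_kI=Id_k$.

\section{Ap\'ery-type series and an involution}\label{sec:inv}
We shall use the 1-forms
\[
\te_+=\tx_1+\tx_{-1},\quad \te_-=\tx_i+\tx_{-i},\quad \om_+=\tx_1-\tx_{-1},\quad \om_-=\tx_i-\tx_{-i}.
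\]
The dual letters $E_\pm,\Om_\pm$ are given by $Y_{\pm1}=E_+\pm\Om_+$ and $Y_{\pm i}=E_-\pm\Om_-$. Put $\cV_0=\Q$. For $w\ge1$ let $\cV_w$ be spanned by the words
\begin{equation}\label{eq:word}
\om_{\eta_1}\ta^{n_1}\te_{\eta_2}\ta^{n_2}\cdots\te_{\eta_d}\ta^{n_d},\qquad \eta_j=\pm,\quad n_j\ge0,\quad(\eta_d,n_d)\ne(+,0),
\end{equation}
of weight $w$. Their integrals converge. Up to normalization they are the motivic alternating MtVs of \cite{XZ3}. Set
\[
\tA=\te_+-\te_-,\qquad \tB=\te_-+\ta,\qquad \tS=\ta .
\]
For $w\ge2$, another basis of $\cV_w$ consists of the words $\om_\pm u$, where $u$ is a word in $\tA,\tB,\tS$ not ending in $\tA$.

Let $\iota$ be the pull-back by $t\mapsto1/t$. Since $\iota\ta=-\ta$ and $\iota\tx_\xi=\tx_{1/\xi}+\ta$, it fixes $\tA,\tB,\om_+$ and changes the signs of $\tS,\om_-$. We write $\cV_w^\pm$ for its eigenspaces on $\cV_w$. Note that
\begin{equation}\label{eq:low}
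\cV_0^-=0,\qquad \cV_1^+=0 .
\end{equation}

\begin{lem}\label{lem:int} For $w\ge1$ we have
\[
\per I(\cV^-_{w+1})=\pi i\,\big(\BS^0_w+i\,\BS^1_w\big),\qquad \per I(\cV^+_{w+1})=\IS^0_{w+1}+i\,\IS^1_{w+1}.
\]
\end{lem}
\begin{proof}
We use the substitution $x=(1-t^2)/(1+t^2)$ of \cite{XZ}. It reverses $[0,1]$, and
\[
\tA=-\frac{dx}{x},\quad \tB=-\frac{x\,dx}{1-x^2},\quad \tS=-\frac{dx}{1-x^2},\quad
\om_+=-\frac{dx}{x\sqrt{1-x^2}},\quad i\om_-=-\frac{dx}{\sqrt{1-x^2}} .
\]
To $(\bfk;\bfeps)$ attach the word $u=\tA^{k_1-1}\mathtt X_1\cdots\tA^{k_r-1}\mathtt X_r$, where $\mathtt X_j=\tB$ if $\eps_j=\eps_{j+1}$ and $\mathtt X_j=\tS$ otherwise, with $\eps_{r+1}=0$. Every nonempty word not ending in $\tA$ arises exactly once, and $\iota u=(-1)^{\eps_1}u$. Expanding geometric series gives
\[
\int_t^1u=\sum\frac{x^{m_1}}{m_1^{k_1}\cdots m_r^{k_r}},
\]
summed over the same range as in \eqref{eq:Sigma}. The Wallis integrals $W_m=\int_0^1x^m(1-x^2)^{-1/2}dx$ satisfy
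\[
W_{2n}=\frac\pi2a_n,\qquad W_{2n+1}=\frac1{(2n+1)a_n},\qquad W_{2n-1}=\frac1{2na_n}.
\]
All terms are positive, so we may integrate termwise. With $\bfk^+=(k_1+1,k_2,\dots,k_r)$ we obtain
\begin{alignat*}{3}
i\int_0^1\om_-u&=\frac\pi2\Sigma_1(\bfk;\bfeps),&\qquad \int_0^1\om_+u&=\Sigma_{-1}(\bfk^+;\bfeps)&\qquad&\text{if }\eps_1=0,\\
\int_0^1\om_+u&=\frac\pi2\Sigma_1(\bfk;\bfeps),&\qquad i\int_0^1\om_-u&=\Sigma_{-1}(\bfk^+;\bfeps)&\qquad&\text{if }\eps_1=1.
\end{alignat*}
For $|\bfk|=w$, the words in the left column form a basis of $\cV^-_{w+1}$ and those in the right column form a basis of $\cV^+_{w+1}$.
\end{proof}

\begin{lem}\label{lem:stable}
For $1\le k\le w$ we have $d_k\cV^\pm_w\subset\cV^\pm_{w-k}$. Consequently
\[
I(\cV^-_w)\subset\tau\cH_{w-1},\qquad I(\cV^+_w)\subset\cK_w .
\]
\end{lem}
\begin{proof}
The annihilator of $\cV=\bigoplus\cV_w$ is $\cN=\cN_1+\cN_2+\fA^*Y_1$. Here $\cN_1$ is spanned by the nonconstant monomials with an even number of letters $\Om_\pm$, and $\cN_2$ is spanned by the monomials with a letter $\Om_\pm$ in a position other than the first.

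By Lemma \ref{lem:Go}, $\delta$ commutes with $t\mapsto-t$, so it preserves the parity of the number of letters $\Om_\pm$. Hence $\sigma_k\cN_2\subset\cN_2$ and $\sigma_k\cN_1\subset\cN_1+\cN_2$. Moreover $\sigma_k(MY_1)=\sigma_k(M)Y_1$. Thus $\sigma_k\cN\subset\cN$, that is, $d_k\cV\subset\cV$.

Next, $\iota\gamma_b=\gamma_{1/b}-\gamma_\infty$, so $\iota\delta\iota=\delta-[\gamma_\infty,\,\cdot\,]$. Therefore
\begin{equation}\label{eq:iota}
\iota\sigma_k\iota(M)=\delta M-[\gamma_\infty,M]+M(\gamma_1-\gamma_\infty)=\sigma_kM-\gamma_\infty M .
\end{equation}
Since $t\mapsto-t$ fixes $0$ and $\infty$, it fixes $\gamma_\infty$. So $\gamma_\infty\in\cN_1$ and $\gamma_\infty M\in\cN_1+\cN_2$. It follows that $d_k$ commutes with $\iota$ on $\cV$. The two inclusions now follow from \eqref{eq:low} and Lemma \ref{lem:De}(c).
\end{proof}

\section{The coaction modulo 2}\label{sec:two}
For a letter $X$ put $X^{(k)}=[\cdots[X,Y_0],\dots,Y_0]$, with $k-1$ copies of $Y_0$. For $\xi\in\Gamma_4$, the Lie polynomial $\gamma_\xi$ has no term of depth $0$, and its part of depth $1$ is
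\[
\sum_{z\in\Gamma_4}\phi_k(L_k(z))\,Y_{\xi z}^{(k)} .
\]
Hence $d_k$ lowers the depth. We denote by $\hs_k$ the part of $\sigma_k$ on $\fA^*/\cN$ that raises the depth by exactly one.

Let $k$ be even. By \eqref{eq:dist}, the depth-one parts of $\gamma_{\pm1}$ and $\gamma_{\pm i}$ are $\pm\Om_-^{(k)}$ and $\mp\Om_+^{(k)}$. Discarding terms in $\cN$, we get
\begin{equation}\label{eq:even}
\hs_k(\Om_\pm M)=\pm\,\Om_\mp Y_0^{k-1}E_\pm M .
\end{equation}

Let $k$ be odd. Then the depth-one parts of $\gamma_{\pm1}$ and $\gamma_{\pm i}$ are
\begin{equation}\label{eq:gamma}
\Lambda_+\pm\mu\Om_+^{(k)}\quad\text{and}\quad\Lambda_-\pm\mu\Om_-^{(k)},\qquad\text{where }\Lambda_\eta=E_{-\eta}^{(k)}+\lambda E_\eta^{(k)} .
\end{equation}
Here $\lambda=\phi_k(L_k(1)+L_k(-1))$ and $\mu=\phi_k(L_k(1)-L_k(-1))$. For $k\ge3$ we have $\phi_k(L_k(-1))=2^{k-1}$ and $\phi_k(L_k(1))=4^{k-1}/(1-2^{k-1})$. For $k=1$ we replace each $\gamma_\xi$ by $\gamma_\xi-Y_\xi$. This changes neither $\delta$ nor the action of $\sigma_1$ on $\fA^*/\cN$, and it gives $\lambda=0$, $\mu=-2$. In all cases,
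\begin{equation}\label{eq:lm}
\lambda,\mu\in2\Z_{(2)} .
\end{equation}
If $M$ is the monomial dual to \eqref{eq:word}, then $\hs_kM$ is the sum of $M\Lambda_+$ and of the terms obtained from $M$ by one replacement
\begin{equation}\label{eq:odd}
\Om_\eta\mapsto\Om_\eta\big(\mu Y_0^{k-1}E_\eta-\Lambda_\eta\big)\qquad\text{or}\qquad E_\eta\mapsto[\Lambda_\eta,E_\eta].
\end{equation}

We now encode this monomial by its gaps $Y_0^{n_j}$. Put $\eta_{d+1}=+$, and write $M$ as the word of length $d$ whose $j$th letter is $P_{n_j}$ if $\eta_j=\eta_{j+1}$ and $Q_{n_j}$ otherwise. We obtain each nonempty word in the $P_n,Q_n$ not ending in $P_0$ exactly once. We call these \emph{gap words}. Formula \eqref{eq:even} becomes $\hs_kM=\pm Q_{k-1}M$.

For odd $k$, the $j$th gap receives $-\Lambda_{\eta_j}$ on its left and $\Lambda_{\eta_{j+1}}$ on its right. Write $PQ[x^my^n]=P_mQ_n$, extend this linearly, and define $QP[\,\cdot\,]$ and $QQ[\,\cdot\,]$ likewise. By \eqref{eq:lm}, $\hs_k$ is congruent modulo 2 to the derivation
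\begin{equation}\label{eq:mod2}
\begin{aligned}
P_n&\mapsto QQ\big[(x+y)^{k-1}(x^n+y^n)\big],\\
Q_n&\mapsto PQ\big[(x+y)^{k-1}x^n\big]+QP\big[(x+y)^{k-1}y^n\big],
\end{aligned}
\end{equation}
followed by deletion of the words ending in $P_0$.

Let $q(M)$ be the number of letters $Q$ in $M$. We order words lexicographically by the following key $\kappa$. If $M=P_{n_1}\cdots P_{n_j}$ with $j\ge0$, then $\kappa(M)=(0,j,n_j,\dots,n_1)$. Otherwise
\begin{equation}\label{eq:key}
M=P_{n_1}\cdots P_{n_{j-1}}Q_{n_j}M',\qquad \kappa(M)=\big(-q(M),\,j,\,n_j,\dots,n_1,\,\kappa(M')\big).
\end{equation}
Define
\[
T_kM=\begin{cases}
Q_{k-1}M&\text{if $k$ is even,}\\
P_{n_1}\cdots P_{n_j}Q_{k-1}M'&\text{if $k$ is odd and $M$ is as in \eqref{eq:key},}\\
Q_{k-1}Q_m&\text{if $k$ is odd and $M=P_m$ with $m$ odd.}
\end{cases}
\]

\begin{lem}\label{lem:lead}
The gap word $T_kM$ determines $k$ and $M$. Moreover:
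\begin{enumerate}
\item[\rm(a)] In each of the first two cases, $T_k$ is strictly increasing, and $T_kM$ is the largest word of $\hs_kM$ modulo $2$.
\item[\rm(b)] In the third case, $T_kP_m$ becomes the largest word modulo $2$ once we add to $\hs_kP_m$ suitable elements $\hs_lQ_n$ with $l$ and $n$ even.
\end{enumerate}
\end{lem}
\begin{proof}
The first $Q$ in $T_kM$ has index $k-1$. For odd $k$, it is the first letter precisely in the third case. This proves the first assertion.

(a) Monotonicity is read off from \eqref{eq:key}, and there is nothing more to prove for even $k$. Let $k$ be odd. In \eqref{eq:mod2}, the terms coming from a letter $P$ increase $q$, and the others preserve it. Among the latter, only the $PQ$ terms coming from the first $Q$ increase $j$. Among these, the index of the first $Q$ is largest for the monomial $x^{n_j}y^{k-1}$, which has coefficient $1$.

(b) Modulo 2, the polynomial $(x+y)^{k-1}$ involves only even exponents. So $QQ[(x+y)^{k-1}x^m]$ is a sum of words $Q_{l-1}Q_n\equiv\hs_lQ_n$ with $l,n$ even. What remains is $QQ[(x+y)^{k-1}y^m]$, whose largest word is $Q_{k-1}Q_m$.
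\end{proof}

\section{The span of the binomial series}\label{sec:B}
Put $M_n=P_{n-1}$ for even $n\ge2$ and $M_n=Q_{n-1}$ for odd $n\ge1$. For a possibly empty composition $\bfk$ set
\[
M(\bfk,n)=T_{k_1}\cdots T_{k_r}M_n .
\]
These gap words are pairwise distinct by Lemma \ref{lem:lead}. Let $v(\bfk,n)\in\cV$ be obtained from the corresponding word \eqref{eq:word} by replacing $\te_+$ by $\te_++\ta=\tA+\tB$ and $\te_-$ by $\te_-+\ta=\tB$. This adds only terms of lower depth.

The element $v(\bfk,n)$ is an eigenvector of $\iota$. Its eigenvalue is $(-1)^{q+s}$, where $q$ is the number of letters $Q$ in $M(\bfk,n)$ and $s$ is the sum of all its indices. The number $q+s$ is odd for $M_n$, and each $T_k$ preserves its parity. Hence $v(\bfk,n)\in\cV^-$.

\begin{thm}\label{thm:B}
Let $w\ge1$. The $2^w$ elements $I(v(\bfk,n))$ with $n\ge1$ and $|\bfk|+n=w+1$ form a basis of $\tau\cH_w$. Consequently
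\[
\BS^0_w=\operatorname{Re}\CMZV^4_w,\qquad \BS^1_w=\operatorname{Im}\CMZV^4_w .
\]
\end{thm}
\begin{proof}
These elements lie in $\tau\cH_w$ by Lemma \ref{lem:stable}, and this space has dimension $2^w$. So it suffices to prove their independence.

The elements of $\cV^-_n$ of depth at most $1$ are the multiples of $v_n=v(\emptyset,n)$, and $\cV^-$ has no nonzero element of depth $0$. Thus $d_kv_n=0$ for all $k$, and $I(v_n)\in\Q\tau^n$. Its period is nonzero, because $\ta$, $\om_+$ and $i\om_-$ are positive on $(0,1)$. Choose a linear form $\rho_n$ on $\cH_n$ with $\rho_nI(v_n)=1$.

Let $\bfk$ have $r$ parts, let $|\bfk|+n=w+1$, and let $v\in\cV^-_{w+1}$ have depth at most $r+1$. By Lemma \ref{lem:stable}, $d_{k_r}\cdots d_{k_1}v$ is a multiple of $v_n$. Therefore
\[
\rho_n\partial_\bfk I(v)=\langle M_n,d_{k_r}\cdots d_{k_1}v\rangle=\langle\hs_{k_1}\cdots\hs_{k_r}M_n,v\rangle ,
\]
and this vanishes if $v$ has depth at most $r$. So the square matrix with entries $\rho_n\partial_\bfk I(v(\bfk',n'))$ is block triangular with respect to the number of parts. In a diagonal block, the entry is the coefficient of $M(\bfk',n')$ in $\hs_{k_1}\cdots\hs_{k_r}M_n$, which lies in $\Z_{(2)}$.

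Reduce this block modulo 2. To each row with $k_r$ odd and $n$ even, add the rows given by Lemma \ref{lem:lead}(b). They have the same $k_1,\dots,k_{r-1}$, an even last part and an odd $n$, so they are not themselves modified. Apply Lemma \ref{lem:lead}(a) repeatedly, noting that every word occurring after the first step contains a $Q$. We find that the largest word in the row $(\bfk,n)$ is now $M(\bfk,n)$. The block has thus become unitriangular, and so it is invertible. This proves the first assertion.

It follows that $I(\cV^-_{w+1})=\tau\cH_w$. Taking periods and using Lemma \ref{lem:int}, we get $\BS^0_w+i\,\BS^1_w=\CMZV^4_w$. It remains to take real and imaginary parts.
\end{proof}

\begin{cor}\label{cor:basis}
For $n\ge1$ and $|\bfk|+n=w+1\ge2$, write $v(\bfk,n)=\om_\pm u_1\cdots u_w$ and form the series
\[
\sum\frac{a_{\lfloor m_1/2\rfloor}}{m_1m_2\cdots m_w}.
\]
Here $m_{w+1}=0$, and $m_j-m_{j+1}$ runs over the positive odd, positive even or nonnegative even integers according as $u_j=\tS$, $\tB$ or $\tA+\tB$. The series with $m_1$ even span $\operatorname{Re}\CMZV^4_w$, and those with $m_1$ odd span $\operatorname{Im}\CMZV^4_w$.
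\end{cor}
\begin{proof}
Since $\tA+\tB=-dx/(x(1-x^2))$, the computation in Lemma \ref{lem:int} shows that $\per I(v(\bfk,n))$ is this series times $-\pi i/2$ if $m_1$ is even, and times $\pi/2$ if $m_1$ is odd. Now apply Thm.~\ref{thm:B}.
\end{proof}

\begin{exa}\label{exa:two}
For $w=2$ the gap words are $Q_2$, $P_0P_0Q_0$, $Q_1Q_0$, $Q_0Q_1$. They give $\om_-\tS\tS$, $\om_-\tB\tB$, $\om_+\tS\tB$, $\om_+\tB\tS$ and the known series
\begin{alignat*}{2}
\sum_{n\ge1}\frac{a_nt_n(1)}{2n}&=\frac{\pi^2}8,&\qquad \sum_{n\ge1}\frac{a_n\zeta_{n-1}(1)}{4n}&=\frac{\pi^2}{24}+\frac{\log^22}{2},\\
\sum_{n\ge1}\frac{a_n\zeta_n(1)}{2(2n+1)}&=2G-\frac{\pi\log2}2,&\qquad \sum_{n\ge1}\frac{a_nt_n(1)}{2n+1}&=\frac{\pi\log2}2,
\end{alignat*}
where $G$ is Catalan's constant.
\end{exa}

\section{The span of the inverse binomial series}\label{sec:I}
Let $\cT_w\subset\cV_w$ be spanned by the words \eqref{eq:word} with all $\eta_j=+$, which correspond to the gap words without $Q$. This space is stable under $\iota$, and $I(\cT_w)\subset\cE_w$ is the space of convergent motivic MtVs. Charlton \cite[Thm.~1.2]{Ch} proved that
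\begin{equation}\label{eq:Ch}
\dim I(\cT_w)\ge F_w\qquad(w\ge2).
\end{equation}

\begin{lem}\label{lem:seed}
For $w\ge2$, the space $I(\cV^+_w)$ contains $\cK_w\cap\cE_w$ and $\tau^w$.
\end{lem}
\begin{proof}
The map $t\mapsto2t/(1+t^2)$ sends $\mathbb G_m\setminus\Gamma_4$ to $\mathbb G_m\setminus\Gamma_2$ and preserves $[0,1]$. It pulls $\om_+,\te_+,\ta$ back to $2\om_+,2\tA,\tB$. By functoriality of convergent motivic iterated integrals, $I(\cT_w)\subset I(\cV^+_w)$. (This is the motivic form of \cite[Lemma 8.1]{XZ}.) In particular $I(\cT_w)\subset\cK_w\cap\cE_w$.

There are $F_{w-1}$ compositions of $w-1$ into odd parts. So Lemma \ref{lem:De}(b),(c) give $\dim(\cK_w\cap\cE_w)=F_{w+1}-F_{w-1}=F_w$. By \eqref{eq:Ch}, $\cK_w\cap\cE_w=I(\cT_w)$. This proves the first claim, and also the second for even $w$.

For odd $w\ge3$ consider
\[
v=\om_-(\te_++\ta)\ta^{w-2}+\om_-\ta^{w-2}(\te_-+\ta)\in\cV^+_w .
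\]
Let $k<w$ and $n=w-k-1$. The element $d_kv\in\cV^+_{w-k}$ has depth at most $1$. So it is a multiple of $\om_+\ta^n$ if $k$ is even, and of $\om_-\ta^n$ if $k$ is odd. If $n=0$ it vanishes by \eqref{eq:low}. Otherwise the multiple is the sum of the coefficients of $\Om_-E_+Y_0^{w-2}$ and $\Om_-Y_0^{w-2}E_-$ in $\hs_k(\Om_\pm Y_0^n)$. For even $k$ both coefficients are $0$ by \eqref{eq:even}. For odd $k$, \eqref{eq:odd} gives
\[
\hs_k(\Om_-Y_0^n)=\Om_-\big(\mu Y_0^{k-1}E_--\Lambda_-\big)Y_0^n+\Om_-Y_0^n\Lambda_+ ,
\]
and they are $-1$ and $1$. Hence $\partial_kI(v)=0$ for $k<w$. Also $\partial_wI(v)=0$, since $w$ is odd and $\bar v=-v$. Thus $I(v)\in\Q\tau^w$. Its period is nonzero, because $i\om_-,\tA,\tB,\tS$ are positive on $(0,1)$.
\end{proof}

\begin{lem}\label{lem:onto}
For $w\ge2$, the following map is onto:
\[
(d_k)_{k<w}:\ \cV_w\longrightarrow\bigoplus_{k<w,\ k\ \mathrm{even}}\cV_{w-k}\ \oplus\bigoplus_{k<w,\ k\ \mathrm{odd}}\cV_{w-k}/\cT_{w-k}.
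\]
\end{lem}
\begin{proof}
We show that the transpose is injective. Suppose $\sum c_{k,M}\sigma_kM=0$ in $\fA^*/\cN$ is a nontrivial relation, where $M$ runs over gap words that contain a $Q$ whenever $k$ is odd. Its part of lowest depth is a nontrivial relation among the $\hs_kM$. Scale the coefficients to coprime integers and reduce modulo 2. This is a contradiction, since by Lemma \ref{lem:lead} the reductions of the $\hs_kM$ have distinct largest words.
\end{proof}

\begin{thm}\label{thm:I}
For $w\ge2$ we have $I(\cV^+_w)=\cK_w$ and $\dim\cK_w=2^{w-1}$. Consequently
\[
\IS^0_w+i\,\IS^1_w=\per(\cK_w)\supset\pi^2\,\CMZV^4_{w-2}.
\]
Each of $\IS^0_w$ and $\IS^1_w$ has dimension at most $2^{w-2}$, with equality if $\per$ is injective on $\cH_w$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:stable} we need only show $\cK_w\subset I(\cV^+_w)$. We use induction on $w$, starting from $\cK_1=0$. Let $h\in\cK_w$. For $k<w$ we have $\partial_kh\in\cK_{w-k}$, so $\partial_kh=I(u_k)$ with $u_k\in\cV^+_{w-k}$.

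The map in Lemma \ref{lem:onto} commutes with $\iota$. Hence there is $v\in\cV^+_w$ such that $d_kv=u_k$ for even $k<w$ and $d_kv-u_k\in\cT_{w-k}$ for odd $k<w$. If $w$ is even, the word $\om_-\ta^{w-1}\in\cV^+_w$ is killed by the $d_k$ with $k<w$ and is sent to $1$ by $d_w$. Adding a multiple of it to $v$, we may then also assume $\partial_wI(v)=\partial_wh$.

Now $h'=h-I(v)$ lies in $\cK_w$. It satisfies $\partial_kh'=0$ for all even $k$ and $\partial_kh'\in\cE$ for all odd $k$. By Lemma \ref{lem:De}(b), some $h''\in\cE_w$ has the same images under all the $\partial_k$. By Lemma \ref{lem:De}(a), $h'-h''\in\Q\tau^w\subset\cK_w$. Thus $h''\in\cK_w\cap\cE_w$, and Lemma \ref{lem:seed} gives $h'\in I(\cV^+_w)$. This completes the induction.

By Lemma \ref{lem:De}, $\cK_w$ is the kernel of a surjection from $\cH_w$ onto $2^{w-2}$ copies of $\cH_1$. So it has dimension $2^{w-1}$. Each $\partial_k$ commutes with conjugation up to the sign $(-1)^{k-1}$. By Lemma \ref{lem:De}(a) and induction, conjugation has trace $0$ on $\cH_w$ for all $w\ge1$, and hence also on $\cK_w$. Both its eigenspaces on $\cK_w$ therefore have dimension $2^{w-2}$. Finally $\tau^2\cH_{w-2}\subset\cK_w$, since the $\partial_k$ commute with multiplication by $\tau$. The statements on $\IS^\eps_w$ follow from Lemma \ref{lem:int}.
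\end{proof}

\section{MtV variants of Ap\'ery-type series}\label{sec:t}
We return to the two families in \eqref{eq:XZ}.

\begin{thm}\label{thm:t}
For $w\ge0$, the $\Q$-span of the series
\begin{equation}\label{eq:tser}
\sum_{n\ge0}a_n\frac{t_n(\bfk)}{(2n+1)^m},\qquad m\ge1,\quad|\bfk|+m=w+1,
\end{equation}
is $\pi\,\CMZV^2_w$. The $F_{w+1}$ series with $m=1$ and all $k_j\in\{1,2\}$ already span it.
\end{thm}
\begin{proof}
We start from a trigonometric iterated integral of the kind used in \cite{Ak,XZ1}. Put $f_\bfk(\theta)=\cos\theta\sum_{n\ge0}a_nt_n(\bfk)\sin^{2n}\theta$, so that $f_\emptyset=1$. Termwise integration gives
\[
\sum_{n\ge0}a_nt_n(\bfk)\frac{\sin^{2n+1}y}{(2n+1)^m}=\int_0^y(f_\bfk\,d\theta)(\cot\theta\,d\theta)^{m-1}.
\]
For $\bfk\ne\emptyset$ we have $f_\bfk(0)=0$, and the relation $(2n+2)a_{n+1}=(2n+1)a_n$ yields
\[
f_\bfk'(\theta)=\sum_{n\ge0}a_nt_n(k_2,\dots,k_r)\frac{\sin^{2n+1}\theta}{(2n+1)^{k_1-1}} .
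\]
Put $g_1=\tan\theta\,d\theta$ and $g_k=d\theta\,(\cot\theta\,d\theta)^{k-2}d\theta$ for $k\ge2$. By induction on $r$, the series \eqref{eq:tser} equals the convergent integral
\[
\int_0^{\pi/2}g_{k_r}\cdots g_{k_1}\,d\theta\,(\cot\theta\,d\theta)^{m-1}.
\]

With $t=e^{i\theta}$ we have $d\theta=-i\ta$, $\tan\theta\,d\theta=\tB$ and $\cot\theta\,d\theta=-\ta-\te_+$. The letter $d\theta$ occurs an odd number of times. So \eqref{eq:tser} equals $\pm i\per J(u)$, where $u\in\Q\langle\ta,\te_+,\te_-\rangle$ and $J$ is the motivic integral along the arc from $1$ to $i$.

The forms $\ta,\te_+,\te_-$ are the pull-backs of $\frac12\ta,\tx_1,\tx_{-1}$ under $t\mapsto t^2$. The image of the arc deforms to the segment from $1$ to $0$, followed by a half turn about $0$ and the segment from $0$ to $-1$. By composition of paths, $J(u)\in\cE[\tau]$. Thus $J(u)=h+\tau h'$ with $h\in\cE_{w+1}$ and $h'\in\cE_w$. Since the series is real, it equals $\pm2\pi\per(h')$, which lies in $\pi\,\CMZV^2_w$.

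The series with $m=1$ and all $k_j\le2$ correspond to the words
\[
u(\bfl,n)=\ta^{l_1-1}\tB\cdots\ta^{l_s-1}\tB\,\ta^n,\qquad l_1,\dots,l_s,n\ \text{odd},\quad|\bfl|+n=w+1 .
\]
There are $F_{w+1}=\dim\cE_w$ of them, so it suffices to show that their components $h'$ are independent. For odd $n$, the element $J(\ta^n)=(\tau/4)^n/n!$ is not in $\cE_n$. Choose a linear form $\rho'_n$ on $\cH_n$ that kills $\cE_n$ and sends $J(\ta^n)$ to $1$. The forms $\rho'_n\partial_\bfl$ kill $\cE_{w+1}$. Hence it is enough to prove that the matrix with entries $\rho'_n\partial_\bfl J(u(\bfl',n'))$ is invertible.

Here the operator of Lemma \ref{lem:Go} is $\sigma'_kM=\delta M-\gamma_1M+M\gamma_i$. It preserves $\fA^*Y_i$, the ideal generated by $Y_{\pm1}$, and the ideal generated by $\Om_\pm$. All three annihilate our words, so we work modulo their sum. The quotient has as basis the monomials in $Y_0,E_-$ not ending in $E_-$, and on it the modification made in section \ref{sec:two} for $k=1$ is again harmless. For odd $k$, \eqref{eq:gamma} and \eqref{eq:lm} show that the part of $\sigma'_k$ raising the depth by one is congruent modulo 2 to $M\mapsto E_-^{(k)}M$.

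As in the proof of Thm.~\ref{thm:B}, the matrix is block triangular with respect to the depth $s$. Modulo 2, the row $(\bfl,n)$ of a diagonal block consists of coefficients of $E_-^{(l_1)}\cdots E_-^{(l_s)}Y_0^n$. In the lexicographic order with $Y_0>E_-$, the largest monomial of this product is $Y_0^{l_1-1}E_-\cdots Y_0^{l_s-1}E_-Y_0^n$, with coefficient $1$. So each block is unitriangular modulo 2.
\end{proof}

A \emph{parity change} of the series \eqref{eq:Sigma} is an index $j\le r$ with $\eps_j\ne\eps_{j+1}$, where $\eps_{r+1}=0$. The series of the second family in \eqref{eq:XZ} have at most two parity changes.

\begin{thm}\label{thm:changes}
Fix $c\ge0$. The series \eqref{eq:Sigma} of weight $w$ with at most $c$ parity changes span a space of dimension $O(w^c\varphi^w)$. In particular, the series $\sum_{n\ge1}a_n^{-1}t_n(\bfk)/n^{m+1}$ of weight $w$ span a space of dimension $O(w^2\varphi^w)$.
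\end{thm}
\begin{proof}
In Lemma \ref{lem:int}, parity changes correspond to letters $\tS$. Let $Z$ be the letter dual to $\tS$ for the basis $\tA,\tB,\tS,\om_\pm$. By \eqref{eq:iota}, $\sigma_k$ agrees with $\frac12(\sigma_k+\iota\sigma_k\iota)$ modulo $\cN$. The latter is the sum of a right multiplication and a derivation $\delta'$ that commutes with $\iota$. As $\iota Z=-Z$, every monomial of $\delta'Z$ contains $Z$ or $\Om_-$. Inside a monomial that begins with $\Om_\pm$, those containing $\Om_-$ contribute only to $\cN$. Hence $d_k$ does not increase the number of letters $\tS$ on $\cV$.

The composite of $\iota$ and conjugation multiplies a word with $j$ letters $\tS$ by $(-1)^j$. For even $k$ it anticommutes with $d_k$ on $\cV$, so $d_k$ strictly lowers the number of letters $\tS$. Therefore $\partial_\bfk I$ kills our words whenever $\bfk$ has more than $c$ even parts.

Take $\rho_n$ as in the proof of Thm.~\ref{thm:B}, with $\rho_0=\mathrm{id}$. By Lemma \ref{lem:De}(a), the forms $\rho_n\partial_\bfk$ with $n\ge0$ separate the points of $\cH$. Counted by $|\bfk|+n$, the pairs $(\bfk,n)$ in which $\bfk$ has exactly $j$ even parts have the generating function
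\[
\frac{(1+x)x^{2j}}{(1-x-x^2)^{j+1}} .
\]
Its coefficients of $x^w$ and $x^{w+1}$ are $O(w^j\varphi^w)$. Summing over $j\le c$ proves the theorem.
\end{proof}

\section{Concluding remarks and questions}
Thm.~\ref{thm:B} and Thm.~\ref{thm:I} give the optimal form of both inclusions in \eqref{eq:known}. If the period map is injective, as Grothendieck's conjecture predicts, then the spanning sets in Cor.~\ref{cor:basis} and Thm.~\ref{thm:t} are bases. In that case Thm.~\ref{thm:changes} also shows that no bounded number of parity changes suffices in Thm.~\ref{thm:B}.

Two natural problems are not settled here. The first concerns the families (i) and (v) of \cite[Question 10.1]{XZ}. They lie in $\BS^0_w$ and $\BS^1_w$, but we do not know how to write the series of Cor.~\ref{cor:basis} in terms of them in general.

\begin{qu}
Is $\BS^\eps_w$ spanned by the series $\sum_na_n\zeta_n(\bfk)t_n(\bfl)/(2n+\eps)^m$ of weight $w$? For $w=2$ this follows from Example \ref{exa:two}.
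\end{qu}

\begin{qu}
What are the spans of the series \eqref{eq:Sigma} for $e=\pm2$? By \cite{XZ1,XZ2}, these series can also be expressed by CMZVs of level 4, up to a factor $1/\pi$ when $e=2$.
\end{qu}

\end{document}
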